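\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}
\begin{document}
\title[Cones of maximal Cohen--Macaulay modules]{Short proofs of Takahashi's theorems on cones of maximal Cohen--Macaulay modules}
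\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a noetherian domain, and let $\HH(R)$ be its Grothendieck group modulo pseudo-zero modules.
When $\HH(R)$ is finitely generated, a theorem of Takahashi detects finiteness of the set of rank $r$ maximal Cohen--Macaulay points from the topology of the cone they span.
We give a short proof of this theorem, based on one inequality and one explicit reflection.
It shows that the assertion on strong convexity does not require normality.
We also give short proofs of the other three theorems in the introduction of Takahashi's paper.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a noetherian domain.
Chan and Kurano \cite{CK} study the cone spanned by maximal Cohen--Macaulay modules in the real Grothendieck group modulo numerical equivalence.
Dao and Kurano \cite{DK} use it to approach the question of when $R$ has only finitely many maximal Cohen--Macaulay modules of rank one.

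Takahashi \cite{T} works instead with the group $\HH(R)$, obtained from the Grothendieck group of finitely generated $R$-modules by killing the {\em pseudo-zero} modules, namely those that vanish at all primes of height at most one.
Write $\KK(R)$ for the kernel of $\rk:\HH(R)\to\Z$.
The classes in $\HH(R)_\R=\HH(R)\otimes_\Z\R$ of maximal Cohen--Macaulay modules of rank $r$ are called {\em rank $r$ maximal Cohen--Macaulay points}.
They span a convex cone $\CC_r(R)$, and $\CC(R)$ denotes the sum of these cones over all $r>0$.
Our main purpose is to simplify the proof of the following result \cite[Theorems 1.3 and 5.4]{T}.

\begin{thm}[Theorem \ref{main}]\label{intro}
Assume that $\HH(R)$ is finitely generated.
For each integer $r>0$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The rank $r$ maximal Cohen--Macaulay points form a finite set.
\item $\CC_r(R)$ is a polyhedral cone.
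\item $\CC_r(R)$ is closed in $\HH(R)_\R$.
\item $\overline{\CC_r(R)}\cap\KK(R)_\R=0$.
\item $\{x\in\CC_r(R)\mid\rk x=r\}$ is a bounded set.
\end{enumerate}
If $R$ is Cohen--Macaulay and has a canonical module, one may add to the list that $\overline{\CC_r(R)}$ is strongly convex.
If $R$ is normal and $r=1$, one may add that the maximal Cohen--Macaulay modules of rank one fall into finitely many isomorphism classes.
\end{thm}

\noindent
In \cite{T} the assertion on strong convexity also assumes normality.
Theorem \ref{main} includes, in addition, all the implications proved there under the weaker hypothesis $\dim\HH(R)_\R<\infty$.

The only earlier proof we know is the one in \cite{T}.
It works in coordinates and uses three limit arguments, for (4)$\Rightarrow$(5), (5)$\Rightarrow$(4) and (4)$\Rightarrow$(1).
The first and last extract convergent subsequences on the unit sphere, as in \cite[Lemma 3.2]{DK}.
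For strong convexity, it constructs an endomorphism of $\HH(R)$ from $\Hom$ and $\Ext^1$, evaluates it on $\KK(R)$ through the divisor class group, and proves that it induces a homeomorphism preserving the cone \cite[Lemmas 2.7 and 3.3, Propositions 3.4 and 5.3]{T}.
We replace the limit arguments and the endomorphism, respectively, by
$$
\rk x\ge\varepsilon\|x\|\qquad\text{and}\qquad\sigma(x)=(\rk x)([R]+[\omega])-x.
$$
The inequality is a standard device of convex geometry, and it costs one application of the extreme value theorem.
The map $\sigma$ is visibly a linear involution equal to $-1$ on $\KK(R)_\R$.
It preserves the cone by an identity which, for normal rings, is derived from the above endomorphism in \cite[Proposition 2.9]{T}.
We read that identity directly off one exact sequence.

The introduction of \cite{T} states three further theorems, and we reprove them too.
The proof of Theorem \ref{intro} does not depend on this part of the paper.
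\begin{itemize}
\item
Theorem \ref{interior} is \cite[Theorem 1.1]{T}, on the interior and boundary of $\CC(R)$, without normality.
The reflection $\sigma$ merges the four cases in the original treatment of boundary points.
\item
Theorem \ref{subcone} contains \cite[Theorem 1.2]{T}, on syzygies lying in a polyhedral subcone.
We exhibit the required points of the subcone, so neither topology nor finite-dimensionality is needed.
\item
Theorems \ref{line} and \ref{gor} contain \cite[Theorem 1.4]{T}, on the multiples of a divisor class.
For the first, a count of generators and Chevalley's lemma replace Brodmann's principality criterion and the Hartshorne--Lichtenbaum theorem.
For the second, one Mayer--Vietoris sequence replaces an inductive construction of exact squares and a Krull--Schmidt argument.
\end{itemize}

Section 2 contains two lemmas on $\HH(R)$, and Section 3 proves the main theorem.
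Section 4 deals with $\CC(R)$ and its subcones, and Section 5 with $\Cl(R)$.
No result of \cite{T} is used in any proof.

\begin{conv}
Rings are commutative and noetherian, and $R$ is always a domain.
Modules, other than local cohomology modules, are finitely generated.
A module $M$ is {\em maximal Cohen--Macaulay} if $\depth M_\p\ge\height\p$ for every $\p$ in its support.
Such a module is torsion-free, and it is reflexive if $R$ is normal \cite[Proposition 1.4.1]{BH}.
We write $M^\ast=\Hom_R(M,R)$.
Basic facts on depth, canonical modules and multiplicities are used as in \cite{BH}.

The linear extension of the rank to $\HH(R)_\R$ is again written $\rk$; its kernel is $\KK(R)_\R$.
When $\HH(R)_\R$ is finite-dimensional, $\|\cdot\|$ denotes any norm on it.
Cones are convex and contain $0$.
A cone $C$ is {\em polyhedral} if finitely many vectors span it, and {\em strongly convex} if $C\cap-C=0$.
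\end{conv}

\section{Duals and determinants in $\HH(R)$}

This section supplies the algebra needed for the main theorem.
A prime filtration of a torsion module $T$ shows that
\begin{equation}\label{length}
\textstyle[T]=\sum_{\height\p=1}\ell_{R_\p}(T_\p)\,[R/\p]\quad\text{in }\HH(R).
\end{equation}
Our first lemma applies when $W$ is a canonical module of a Cohen--Macaulay domain, and also when $R$ is normal and $W=R$.

\begin{lem}\label{dual}
Let $W$ be a torsion-free module of rank one such that $W_\p$ is a canonical module of $R_\p$ whenever $\height\p=1$.
Then every torsion-free module $M$ of rank $r$ satisfies
$$
[M]+[\Hom_R(M,W)]=r([R]+[W])\quad\text{in }\HH(R).
$$
\end{lem}

\begin{proof}
Choose an exact sequence $0\to R^r\to M\to T\to0$ with $T$ torsion.
It induces an exact sequence
$$
0\to\Hom_R(M,W)\to W^r\to\Ext^1_R(T,W)\to\Ext^1_R(M,W)\to0.
$$
At a prime $\p$ of height one, local duality shows that the last module vanishes and that $\Ext^1_R(T,W)_\p$ has the same length as $T_\p$.
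By \eqref{length} we get $[\Hom_R(M,W)]=r[W]-[T]$.
Now add $[M]=r[R]+[T]$.
\end{proof}

\begin{cor}\label{sigma}
Let $R$ be Cohen--Macaulay with a canonical module $\omega$.
Then $\sigma(x)=(\rk x)([R]+[\omega])-x$ is a linear involution of $\HH(R)_\R$ that preserves each $\CC_r(R)$, and hence $\CC(R)$.
\end{cor}

\begin{proof}
We have $\rk\sigma(x)=\rk x$, so $\sigma^2=1$.
If $M$ is maximal Cohen--Macaulay of rank $r$, then so is $\Hom_R(M,\omega)$, whose class is $\sigma([M])$ by Lemma \ref{dual}.
\end{proof}

The second lemma comes from the classical determinant map \cite[VII, \S4.7]{Bou}.
We recall the argument for completeness.

\begin{lem}\label{det}
If $R$ is normal, two reflexive modules of rank one with the same class in $\HH(R)$ are isomorphic.
\end{lem}

\begin{proof}
Put $\dv T=\sum_{\height\p=1}\ell_{R_\p}(T_\p)\,\p$ for a torsion module $T$.
Given any module $M$, choose a free submodule $F$ with $M/F$ torsion, and let $c(M)\in\Cl(R)$ be the class of $\dv(M/F)$.
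This does not depend on $F$: any two choices contain a third, and for $F'\subseteq F$ the divisor $\dv(F/F')$ is that of the determinant of the inclusion.
Choosing the free submodules compatibly shows that $c$ is additive on short exact sequences.
It kills pseudo-zero modules, so it is defined on $\HH(R)$.
For a nonzero reflexive ideal $I$, the element $-c(I)$ is the class of $\dv(R/I)$, which determines $I$ up to isomorphism.
\end{proof}

\section{The cone $\CC_r(R)$}

We now prove the main theorem, in the detailed form of \cite[Theorem 5.4]{T}.

\begin{thm}\label{main}
Assume $\dim\HH(R)_\R<\infty$, and fix an integer $r>0$.
Put $C=\CC_r(R)$ and $B=\{x\in C\mid\rk x=r\}$, and consider these conditions.
\begin{enumerate}[\rm(a)]
\item The maximal Cohen--Macaulay modules of rank $r$ fall into finitely many isomorphism classes.
\item The rank $r$ maximal Cohen--Macaulay points form a finite set.
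\item $C$ is polyhedral.
\item $C$ is closed.
\item $\overline C\cap\KK(R)_\R=0$.
\item $B$ is bounded.
\item $\overline C$ is strongly convex.
\end{enumerate}
One always has {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e)$\Leftrightarrow$(f)$\Rightarrow$(g)}.
If $\HH(R)$ is finitely generated, then {\rm(f)$\Rightarrow$(b)}; if in addition $R$ is normal and $r=1$, then {\rm(f)$\Rightarrow$(a)}.
If $R$ is Cohen--Macaulay with a canonical module, then {\rm(g)$\Rightarrow$(e)}.
\end{thm}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are trivial, and (c)$\Rightarrow$(d) holds because finitely generated cones are closed \cite[Theorem 19.1]{Roc}.
Every nonzero point of $C$ has positive rank.
This gives (d)$\Rightarrow$(e), and shows that each such point is a positive multiple of a point of $B$.

We claim that (e) and (f) are both equivalent to the existence of $\varepsilon>0$ with
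\begin{equation}\label{ineq}
\rk x\ge\varepsilon\|x\|\quad\text{for all }x\in\overline C.
\end{equation}
Clearly \eqref{ineq} implies (e), (f) and (g).
If (e) holds, then $\rk$ is positive on the compact set $\{x\in\overline C\mid\|x\|=1\}$.
So it has a lower bound $\varepsilon>0$ there, and scaling gives \eqref{ineq}.
If (f) holds, then the inequality holds on $B$ for some $\varepsilon>0$, hence on $C$ by scaling and on $\overline C$ by continuity.
This proves (e)$\Leftrightarrow$(f)$\Rightarrow$(g).

If $\HH(R)$ is finitely generated, it is the direct sum of a lattice and a finite group, so only finitely many of its elements map into a given bounded subset of $\HH(R)_\R$.
Under (f), the maximal Cohen--Macaulay modules of rank $r$ therefore have finitely many classes in $\HH(R)$.
This gives (b), and by Lemma \ref{det} it gives (a) when $R$ is normal and $r=1$.

Finally, let $R$ be Cohen--Macaulay with a canonical module.
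For $x\in\overline C\cap\KK(R)_\R$, Corollary \ref{sigma} and continuity give $-x=\sigma(x)\in\overline C$.
Thus (g)$\Rightarrow$(e).
\end{proof}

\section{The cone $\CC(R)$ and its subcones}

In this section $R$ is a Cohen--Macaulay local domain, and $\Omega^iM$ is the $i$th syzygy in a minimal free resolution of $M$.
The sum $[\Omega^iM]+[\Omega^{i+1}M]$ is a multiple of $[R]$.
Hence, if $[M]=r[R]+t$ with $t\in\KK(R)$, then
\begin{equation}\label{syz}
[\Omega^iM]=r_i[R]+(-1)^it,\qquad\text{where }r_i=\rk\Omega^iM.
\end{equation}
When $R$ is Gorenstein and $M$ is maximal Cohen--Macaulay, the same holds for the cosyzygies $\Omega^{-i}M=(\Omega^i(M^\ast))^\ast$, which are again maximal Cohen--Macaulay.

The statement about $[R]$ in the next theorem, and the use of syzygies to prove it, go back to the numerical version in \cite[Lemma 2.5(7)]{CK}.

\begin{thm}\label{interior}
Assume that $R$ has a canonical module $\omega$ and that $\dim\HH(R)_\R<\infty$.
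Put $C=\CC(R)$.
\begin{enumerate}[\rm(1)]
\item Both $[R]$ and $[\omega]$ are interior points of $C$.
\item $\overline C\cap-\overline C=\overline C\cap\KK(R)_\R$.
Thus $\overline C$ is strongly convex exactly when the right side is zero.
\item Let $R$ be Gorenstein.
Then $C$ and $\overline C$ are symmetric about the line $\R[R]$.
If $M$ is maximal Cohen--Macaulay and one of $[M],[M^\ast]$ lies on the boundary of $C$, then $\rk\Omega^iM\ge\rk M$ for every $i\in\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
The interior of $C$ is stable under positive scaling, under adding points of $C$, and under $\sigma$, since each of these is an open map sending $C$ into $C$.

(1) High syzygies are maximal Cohen--Macaulay, so by \eqref{syz} there are maximal Cohen--Macaulay modules whose classes form a basis of $\HH(R)_\R$.
If $N$ is their direct sum, then $[N]$ is interior to $C$.
Hence so is $[N]+[\Omega N]$, a positive multiple of $[R]$.
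Therefore $[R]$ and $\sigma([R])=[\omega]$ are interior.

(2) The inclusion $\subseteq$ holds because $\rk\ge0$ on $\overline C$.
The reverse one holds because $\sigma=-1$ on $\KK(R)_\R$.

(3) Here $\sigma(a[R]+t)=a[R]-t$ for $t\in\KK(R)_\R$, which gives the symmetry.
In the notation of \eqref{syz}, it follows that $r_i[R]+t\in C$ for every $i\in\Z$.
If $r_i<r$, then $[M]=(r-r_i)[R]+(r_i[R]+t)$ is interior by (1), and so is $[M^\ast]=\sigma([M])$.
\end{proof}

Now let $S$ be a Cohen--Macaulay local domain which is a finite extension of $R$, and let $V\subseteq\CC(R)$ be the cone spanned by the maximal Cohen--Macaulay $S$-modules.
A prime of $S$ has height at most that of its contraction to $R$, so restriction of scalars induces a map $\HH(S)_\R\to\HH(R)_\R$.
The cone $V$ is the image of $\CC(S)$, and hence is polyhedral if $\CC(S)$ is.
The use of $S\oplus S^\ast$ and of \eqref{syz} below is taken from \cite[Theorem 4.1]{T}.

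\begin{thm}\label{subcone}
Assume that $R$ is normal and $S^\ast$ is maximal Cohen--Macaulay.
For each $R$-module $M$ there is an integer $b$ such that $[\Omega^nM]\in V$ whenever $\rk\Omega^nM\ge b$.
If the Betti numbers of $M$ are unbounded, this happens for infinitely many $n$.
\end{thm}

\begin{proof}
Put $s=\rk_RS$.
Lemma \ref{dual} gives $[S]+[S^\ast]=2s[R]$, so $[R]\in V$.
Write $[M]=r[R]+[T]$ with $T$ torsion.
As $S$ is free at the height one primes of $R$, we have $[T\otimes_RS]=s[T]$ by \eqref{length}.
For $j\ge d=\dim S$, the $j$th syzygy $X_j$ of $T\otimes_RS$ over $S$ is maximal Cohen--Macaulay.
Its class is $a_j[S]+(-1)^js[T]$, where $a_j=\rk_SX_j$.
Hence
$$
2a_j[R]+(-1)^j[T]=s^{-1}([X_j]+a_j[S^\ast])\in V.
$$
Thus $a[R]\pm[T]\in V$ for all $a\ge b:=2\max\{a_d,a_{d+1}\}$, and \eqref{syz} gives the first assertion.
The second follows since the $n$th Betti number of $M$ is $\rk\Omega^nM+\rk\Omega^{n+1}M$.
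\end{proof}

\section{Multiples of a class in $\Cl(R)$}

In this section $(R,\m)$ is a Gorenstein normal local ring of dimension $d$, and $I$ is a nonzero proper reflexive ideal.\footnote{For $I=R$ one has $\Z I=0$. The finiteness in \cite[Theorem 1.4(1)]{T} is then trivial, and the isomorphism $\Z I\cong\Z$ stated there tacitly excludes this case.}
A point of $\Cl(R)$ is {\em maximal Cohen--Macaulay} if the reflexive ideals representing it are.
Such points are stable under negation, since $(-)^\ast$ preserves maximal Cohen--Macaulay modules.
For $n>0$ the point $nI$ is represented by $I^{(n)}=\bigcap_{\height\p=1}I^nR_\p$.
We write $\cd I=\sup\{j\mid H^j_I(R)\ne0\}$.

We shall use Chevalley's lemma \cite[Lemma 7]{Che}: in a complete local ring, a descending chain of ideals with zero intersection eventually lies in any given power of the maximal ideal.
Its application to symbolic powers is borrowed from proofs of the Hartshorne--Lichtenbaum theorem such as \cite{CS}.
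Bounding the number of generators of a Cohen--Macaulay divisorial ideal is also a known technique \cite[\S5]{BG}, and the passage to the fibre ring is in the spirit of \cite{CN}.

\begin{thm}\label{line}
Let $I$ be locally free on the punctured spectrum, as is automatic when $R$ has an isolated singularity.
Assume one of the following.
\begin{enumerate}[\rm(1)]
\item $\depth R/I^n>0$ for all $n\gg0$.
\item The completion $\widehat R$ is a domain and $\cd I\ne1$.
\end{enumerate}
Then $\Z I$ contains only finitely many maximal Cohen--Macaulay points.
Under {\rm(2)}, the class of $I$ has infinite order.
\end{thm}

\begin{proof}
Let $E$ be the set of $n>0$ for which $I^{(n)}$ is maximal Cohen--Macaulay.
If $E$ is finite, both conclusions hold, since $E$ contains every $n>0$ with $nI=0$.
So let $E$ be infinite.
We show that $I$ is principal under (1), whence $\Z I=0$, and that (2) is impossible.
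By local freeness, each $I^{(n)}/I^n$ has finite length.

(1) The hypothesis gives $I^{(n)}=I^n$ for $n\gg0$.
Fix a parameter ideal $Q$.
For large $n\in E$ the module $I^n$ is maximal Cohen--Macaulay of rank one, so
$$
\ell(I^n/\m I^n)\le\ell(I^n/QI^n)=\ell(R/Q).
$$
Thus the Hilbert polynomial of $\bigoplus_{n\ge0}I^n/\m I^n$ is a nonzero constant, and this ring has dimension one.
Let $a\in I^k$ represent a homogeneous parameter of it.
By Nakayama's lemma, $I^{n+k}=aI^n$ for $n\gg0$.
The elements of $a^{-1}I^k$ are then integral over $R$, so $I^k=aR$.
Hence $I$ is invertible, and therefore principal.

(2) Choose a prime $P$ of $\widehat R$ lying over a height one prime containing $I$.
Then $I^{(N)}\widehat R\subseteq P^N\widehat R_P$ inside the domain $\widehat R_P$, so $\bigcap_NI^{(N)}\widehat R=0$ by Krull's intersection theorem.
Fix $n$.
The same theorem shows that the finite length submodule $I^{(n)}/I^n$ of $R/I^n$ meets $\m^k(R/I^n)$ trivially for some $k$.
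Chevalley's lemma now gives
$$
I^{(N)}\subseteq I^{(n)}\cap\m^k\subseteq I^n\quad\text{for }N\gg0.
$$
Consequently $H^j_I(R)=\varinjlim_n\Ext^j_R(R/I^{(n)},R)$.
For $j\ge2$ and $n\in E$ we have $\Ext^j_R(R/I^{(n)},R)\cong\Ext^{j-1}_R(I^{(n)},R)=0$, so $H^j_I(R)=0$.
As $I$ has grade one, we obtain $\cd I=1$, a contradiction.
\end{proof}

The last theorem is \cite[Theorem 6.14]{T}.
As there, we start from the fact that $I^\ast$ has two generators.
The depth computation that follows is the one underlying Hartshorne's connectedness theorem \cite{H}.

\begin{thm}\label{gor}
Let $I$ be non-principal with $R/I$ Gorenstein.
Assume either that $d\ge3$ and $I$ is locally free on the punctured spectrum, or that $\Ext^1_R(I,I)=0$.
Then the integers $n$ for which $nI$ is maximal Cohen--Macaulay are exactly $-1,0,1$.
\end{thm}

\begin{proof}
As $R/I$ is Cohen--Macaulay of dimension $d-1$, the points $0,\pm I$ are maximal Cohen--Macaulay.
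View $I^\ast$ as a fractional ideal.
Since $I^\ast/R\cong\Ext^1_R(R/I,R)\cong R/I$, we have $I^\ast=R+R\theta$ for some $\theta\ne0$.
Put $J=\theta I$, an ideal isomorphic to $I$.
Then $I+J=II^\ast$ defines the nonfree locus of $I$.
It is thus a proper ideal, and its height $h$ is at least two by normality.

We claim that $h\ge3$.
Under the first assumption, $h=d$.
Under the second, put $\overline R=R/I$ and $\fa=(I+J)/I$, and let $\pi:I\to\fa$ be the surjection induced by $\theta$.
For any homomorphism $\varphi:\fa\to\overline R$, the composite $\varphi\pi$ lifts to a map $I\to R$.
The lift is multiplication by $a+c\theta$ for some $a,c\in R$, so $\varphi$ is multiplication by $c$.
Thus $\Ext^1_{\overline R}(\overline R/\fa,\overline R)=0$.
As $R$ and $\overline R$ are Cohen--Macaulay, $h-1=\grade\fa\ne1$, and the claim follows.

Let $n\ge2$ and put $A=I^{(n-1)}$.
No height one prime contains both $A$ and $J$, so $A\cap J$ represents $nI$.
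Localize the exact sequence
$$
0\to A\cap J\to A\oplus J\to A+J\to0
$$
at a minimal prime $\p$ of $I+J$.
The right term has depth one, being a $\p R_\p$-primary ideal.
The middle term is reflexive, so it has depth at least two.
The depth lemma gives $\depth(A\cap J)_\p=2<\height\p$.
Hence neither $nI$ nor $-nI$ is maximal Cohen--Macaulay.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou}
{\sc N. Bourbaki}, Commutative algebra, Chapters 1--7, {\em Springer, Berlin}, 1998.
\bibitem{BG}
{\sc W. Bruns; J. Gubeladze}, Divisorial linear algebra of normal semigroup rings, {\em Algebr. Represent. Theory} {\bf 6} (2003), 139--168; {\tt arXiv:math/0001049}.
\bibitem{BH}
{\sc W. Bruns; J. Herzog}, Cohen--Macaulay rings, revised edition, {\em Cambridge University Press, Cambridge}, 1998.
\bibitem{CS}
{\sc F. W. Call; R. Y. Sharp}, A short proof of the local Lichtenbaum--Hartshorne theorem on the vanishing of local cohomology, {\em Bull. London Math. Soc.} {\bf 18} (1986), 261--264.
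\bibitem{CK}
{\sc C.-Y. J. Chan; K. Kurano}, The cone spanned by maximal Cohen--Macaulay modules and an application, {\em Trans. Amer. Math. Soc.} {\bf 368} (2016), 939--964.
\bibitem{Che}
{\sc C. Chevalley}, On the theory of local rings, {\em Ann. of Math. (2)} {\bf 44} (1943), 690--708.
\bibitem{CN}
{\sc R. C. Cowsik; M. V. Nori}, On the fibres of blowing up, {\em J. Indian Math. Soc. (N.S.)} {\bf 40} (1976), 217--222.
\bibitem{DK}
{\sc H. Dao; K. Kurano}, Boundary and shape of Cohen--Macaulay cone, {\em Math. Ann.} {\bf 364} (2016), 713--736.
\bibitem{H}
{\sc R. Hartshorne}, Complete intersections and connectedness, {\em Amer. J. Math.} {\bf 84} (1962), 497--508.
\bibitem{Roc}
{\sc R. T. Rockafellar}, Convex analysis, {\em Princeton University Press, Princeton}, 1970.
\bibitem{T}
{\sc R. Takahashi}, Grothendieck groups, convex cones and maximal Cohen--Macaulay points, {\tt arXiv:2012.06798} (2020).
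\end{thebibliography}
\end{document}
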